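# A short proof of the ranking theorem for generalized Rabin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Gaiser and Křetínský characterized the winning region of a game with generalized Rabin pairs by rankings whose counters are at most the number $n$ of vertices, however much memory the winner needs. We prove this theorem from the definitions. The hard direction is a single induction on labelled graphs, applied to the tree of an arbitrary winning strategy. It uses no fixpoints, attractors, ordinals or determinacy theorem. It also shows that the *sum* of the counters can be kept below $n$.

## 1. The theorem

A *game* is a finite directed graph $(V,E)$ in which every vertex has a successor, together with a partition $V=V_0\sqcup V_1$. Player 0 chooses the next vertex at $V_0$, and Player 1 does so at $V_1$. Strategies may depend on the whole history. Put $n=|V|$, $m=|E|$ and $[k]=\{1,\dots,k\}$.

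We are given $k\ge1$ *pairs* $(F_i,\{I_i^1,\dots,I_i^{\ell_i}\})$, where $F_i,I_i^j\subseteq V$ and $\ell_i\ge1$. An infinite sequence of vertices *satisfies pair $i$* if it visits $F_i$ finitely often and every $I_i^j$ infinitely often. Player 0 wins a play if it satisfies some pair. Let $W$ be the set of vertices from which she has a winning strategy.

**Pointers.** Let $B=[\ell_1]\times\dots\times[\ell_k]$. For $b\in B$ and $v\in V$, obtain $b^v\in B$ by advancing $b(i)$ cyclically by one for exactly those $i$ with $v\in I_i^{b(i)}$.

**Ranks.** For $P\subseteq[k]$, let $R_P$ be the lexicographically ordered set of words
$$c_0\,i_1\,c_1\cdots i_p\,c_p,$$
where $i_1,\dots,i_p$ is an ordering of $P$ and the *counters* $c_0,\dots,c_p$ lie in $\{0,\dots,n\}$. The *weight* of such a rank is the sum of its counters. If $P\ne\emptyset$, a rank has the form $c\,i\,x$, with *head* $(c,i)$ and *tail* $x\in R_{P\setminus\{i\}}$. Let $R=R_{[k]}\cup\{\infty\}$, with $\infty$ greatest.

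**Descent.** The relation $\rhd_{v,b}$ on $R_\emptyset$ is $>$. For $P\neq\emptyset$, we have $c\,i\,x\rhd_{v,b}c'\,i'\,x'$ if and only if either

* **(a)** $(c,i)>(c',i')$ lexicographically, or
* **(b)** $(c,i)=(c',i')$, $\;v\notin F_i$, and $\big(v\in I_i^{b(i)}$ or $x\rhd_{v,b}x'\big)$.

The relation $x\rhd_{v,b}\infty$ never holds.

A *ranking* is a map $r:V\times B\to R$. It is *good* if, whenever $r(v,b)\neq\infty$,
$$r(v,b)\ \rhd_{v,b}\ \begin{cases}\min_{(v,w)\in E}\,r(w,b^v)&\text{if }v\in V_0,\\ \max_{(v,w)\in E}\,r(w,b^v)&\text{if }v\in V_1.\end{cases}$$

These are Definitions 14–16 of [CGK], with the permutation and the counters interleaved. In their notation, our relation on the suffixes starting at counter $w_\ell$ reads "$w_\ell>w'_\ell$, or $w_\ell=w'_\ell$ and $>^{\ell+1}$ holds".

The ranking theorem [CGK, Theorem 17] states that $v\in W$ if and only if $r(v,b)\ne\infty$ for some good ranking $r$ and some $b\in B$. We prove it in the following stronger form.

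**Theorem.**

1. *(Soundness.) If $r$ is good and $r(v,b)\ne\infty$, then Player 0 wins from $v$, using memory $B$.*
2. *(Completeness.) There is a good ranking that gives every element of $W\times B$ a finite rank of weight less than $n$.*

## 2. Previous proofs, and what is new

For ordinary Rabin pairs ($|B|=1$), Klarlund and Kozen [KK] introduced progress measures on graphs, and Klarlund [K] used them to obtain memoryless strategies. The finite rankings above are due in that case to Piterman and Pnueli [PP]. Majumdar, Sağlam and Thejaswini [MST] give a recent treatment through colourful decompositions.

Applying the finite Rabin ranking to the product game on $V\times B$ bounds the counters only by $n|B|$. The substance of the theorem of [CGK], and the source of its algorithmic gain, is the bound $n$. The following approaches handle games that need memory.

* **Fixpoints.** The proof in [CGK] describes $W$ by $2k+1$ nested fixpoints, adapting a claim of [PP]. It then reads ranks off the call stack of a program that evaluates them, and refers to [PP] again for their goodness. Full proofs of such fixpoint formulas, in more general settings, are in [BMMSS] and [HLP].
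* **Universal graphs.** Casares and Ohlmann [CO] map winning trees for any Muller condition into well-founded monotone universal graphs. The size of these graphs depends on a cardinal bounding the trees, rather than on $n$.
* **Universal trees.** Hausmann, Jurdziński and Piterman [HJP] construct rankings for all Emerson–Lei games by combining Zielonka trees with hierarchical universal trees. Their universal trees are sized for the arena rather than for its product with the memory. This is the strongest result of this kind that I know.

**What is new** is the induction hypothesis of the lemma in Section 4, and the proof it permits. We label each node of a strategy tree by its current vertex, and induct on the number of *labels*. For each $(v,b)$, we require descent at only *one* node labelled $v$. So once a vertex has been ranked, all its occurrences can be deleted from the tree. The resulting dead ends replace the attractor computations.

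Thus the ranks are defined on $V\times B$, and bounded by $n$, from the start. No intermediate description of $W$ has to be proved, no strategies are composed, and no ordinal measure has to be compressed. Sections 3 and 4 contain the whole proof and use no outside result.

Several ingredients are classical. The soundness argument is the usual one. The search for a subtree that avoids a bad set goes back to Rabin [R] (see the State-Avoidance Lemma in [DV]) and also underlies [KK]. Making one recursive call for each $I_i^j$ follows the pattern of Zielonka's recursion [Z].

## 3. Soundness

Descent is monotone:
$$x\rhd_{v,b}y\ \text{ and }\ y\ge y'\quad\Longrightarrow\quad x\rhd_{v,b}y'.\tag{M}$$
This is clear on $R_\emptyset$. Otherwise the heads of $x,y,y'$ are non-increasing. If they are not all equal, (a) applies. If they are, (b) applies, by induction on the tails.

By (M), a ranking is good if and only if every $(v,b)$ of finite rank satisfies
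$$r(v,b)\rhd_{v,b}r(w,b^v)\quad\begin{cases}\text{for some successor }w\text{ of }v&\text{if }v\in V_0,\\ \text{for every successor }w\text{ of }v&\text{if }v\in V_1.\end{cases}\tag{G}$$

**Proof of part 1.** Starting from $(v,b)$, Player 0 updates the pointers by $b_{t+1}=b_t^{v_t}$ and chooses successors as in (G). Any resulting play $v_0v_1\cdots$ carries finite ranks $x_t=r(v_t,b_t)$ with
$$x_t\rhd_{v_t,b_t}x_{t+1}.$$
We show by induction on $|P|$ that if ranks $x_t\in R_P$ satisfy this relation for all large $t$, then the play satisfies a pair in $P$.

For $P=\emptyset$ there is no such sequence. Otherwise the heads are eventually non-increasing, and hence eventually equal to some $(c,i)$. From then on (b) holds at each step, so the play avoids $F_i$.

If $v_t\in I_i^{b_t(i)}$ infinitely often, then pointer $i$ cycles forever. So every $I_i^j$ is visited infinitely often, and pair $i$ is satisfied. If not, then by (b) the tails descend at all late steps, and the induction hypothesis applies to $P\setminus\{i\}$. ∎

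## 4. Completeness

A *labelled graph* is a directed graph $H$ in which each node $h$ has a label $\bar h\in V$. It may be infinite, and it may have *dead ends*, meaning nodes with no outgoing edge. Paths may repeat nodes, and sets of nodes are regarded as induced subgraphs. Write $\bar H$ for the set of labels that occur in $H$. For $A\subseteq V$, obtain $H-A$ by deleting **all** nodes whose labels are in $A$.

Call $H$ *$P$-winning* if the label sequence of each infinite path satisfies a pair in $P$. Subgraphs inherit this property.

Given $r:\bar H\times B\to R_P$, a *witness* for $(v,b)$ is a node $h$ labelled $v$ such that
$$r(v,b)\rhd_{v,b}r(\bar g,b^v)\qquad\text{for every edge }h\to g\text{ of }H.$$
Call $r$ a *$P$-measure* of $H$ if every $(v,b)\in\bar H\times B$ has a witness and has a rank of weight less than $|\bar H|$.

We use the following observation twice.

**Stacking.** *Let $A\subseteq\bar H$, and let $s$ be a $P$-measure of $H-A$. Add $|A|$ to the first counter of every value of $s$, and give the elements of $A\times B$ any ranks in $R_P$ with first counter $0$. Then the shifted ranks have weight less than $|\bar H|$, and their witnesses in $H-A$ remain witnesses in $H$.*

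Indeed, the old weights are less than $|\bar H|-|A|$. In particular, the shifted counters stay below $n$. Now take an edge leaving a witness. If it stays in $H-A$, it still descends, because both first counters were shifted equally. If it leads to a label in $A$, the first counter drops from at least $|A|\ge1$ to $0$.

**Lemma.** *Every $P$-winning labelled graph $H$ has a $P$-measure.*

**Proof.** We use induction on $|\bar H|+|P|$. The empty graph is trivial, so let $H$ be nonempty.

It suffices to find a nonempty set $C$ of nodes that no edge leaves, together with a $P$-measure of $C$ whose first counters are all $0$. The witnesses in $C$ are then witnesses in $H$. The graph $H-\bar C$ has fewer labels, so it has a $P$-measure by induction. Stacking with $A=\bar C$ combines the two into a $P$-measure of $H$.

*Case 1: $H$ has a dead end $h$.* Take $C=\{h\}$, and give each $(\bar h,b)$ any rank of weight $0$. The node $h$ is vacuously a witness.

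*Case 2: $H$ has no dead end.* Then $H$ has an infinite path, so $P\neq\emptyset$. There are a node $h$ and an index $i\in P$ such that the set $C$ of nodes reachable from $h$, including $h$, has no label in $F_i$. Otherwise we could walk to a label in each $F_i$, $i\in P$, in turn and forever, taking at least one edge each time. That infinite path would satisfy no pair in $P$. Fix such $i$ and $C$, and note that no edge leaves $C$.

Let $j\in[\ell_i]$. No path in $C-I_i^j$ satisfies pair $i$, so this graph is $(P\setminus\{i\})$-winning. By induction it has a $(P\setminus\{i\})$-measure. Apply stacking in $C$ with $A=\bar C\cap I_i^j$, using ranks of weight $0$ on $A\times B$. We obtain a map
$$r_j:\bar C\times B\to R_{P\setminus\{i\}}$$
with weights less than $|\bar C|$, for which every $(v,b)$ with $v\notin I_i^j$ has a witness in $C$.

Define $r$ on $\bar C\times B$ by prefixing the head $(0,i)$:
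$$r(v,b)=0\;\,i\;\,r_{b(i)}(v,b).$$
Its weights are less than $|\bar C|$. All heads are equal and no label of $C$ lies in $F_i$, so only the last condition in (b) remains to be checked. Let $j=b(i)$.

* If $v\in I_i^j$, then any node of $C$ labelled $v$ is a witness.
* If $v\notin I_i^j$, then $b^v(i)=j$ as well. Both tails being compared therefore come from $r_j$, so the witness for $r_j$ is a witness for $r$.

Thus $r$ is the required measure of $C$. ∎

**Proof of part 2.** For each $u\in W$, fix any strategy that wins from $u$. Form the tree of finite plays from $u$ that conform to it, with edges given by one-step extension. Label each node by its last vertex, and let $H$ be the disjoint union of these trees.

The labels along any infinite path of $H$ form a suffix of a winning play, so $H$ is $[k]$-winning. Take a $[k]$-measure of $H$, and extend it by $\infty$ outside $\bar H\times B$. Since $W\subseteq\bar H$, all ranks on $W\times B$ are finite and have weight less than $n$.

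A node labelled $v\in V_0$ has a child labelled by some successor of $v$. A node labelled $v\in V_1$ has a child for every successor of $v$. Hence the witness for $(v,b)$ gives (G) at $(v,b)$, and the ranking is good. ∎

This completes the proof of the theorem.

## 5. The algorithmic consequence

The algorithm of [CGK] follows by the standard lifting argument [J, PP], and the weight bound speeds it up. We use the unit-cost model, with constant-time membership tests for the sets $F_i$ and $I_i^j$. Space is counted beyond the input.

Let $R'\subseteq R$ consist of $\infty$ and the ranks of weight less than $n$.

**Corollary.** *For $S=R$ or $S=R'$, the pointwise least good ranking with values in $S$ exists. It can be computed in time $O(km|B||S|)$ and space $O(kn|B|)$. In particular, $W$ and a winning strategy can be computed in time*
$$O\big(m\,|B|\;n(n+1)\cdots(n+k)\big).$$

**Proof.** Start with $r\equiv\min S$. While some $(v,b)$ of finite rank violates (G), raise $r(v,b)$ to the next element of $S$. This process ends with a good ranking.

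Let $g$ be any good $S$-valued ranking. If $r\le g$ and $r(v,b)=g(v,b)$, then (M) shows that $(v,b)$ is not a violator. So $r\le g$ holds throughout, and the final ranking is the least one.

For the cost, consider the $m|B|$ product edges $(v,b)\to(w,b^v)$. Keep a list of violators, and store for each $(v,b)$ the number of its outgoing edges that descend. After raising a rank, recheck only the incident edges, in time $O(k)$ each. These edges need not be stored: for each $(v,w)\in E$, the solutions $b$ of $b^v=b'$ can be listed coordinate by coordinate. The next element of $S$ is found in time $O(k)$, by increasing the rightmost letter that can be increased and appending the least possible suffix. If there is no such letter, the next element is $\infty$.

Raising every $(v,b)$ once therefore costs $O(km|B|)$, and each is raised fewer than $|S|$ times. The stored data take $O(k)$ words for each $(v,b)$.

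By the theorem, for either choice of $S$ the result is finite exactly on $W\times B$, and (G) gives a winning strategy. Finally,
$$|R'|-1=k!\binom{n+k}{k+1}=\frac{n(n+1)\cdots(n+k)}{k+1}.\qquad∎$$

The case $S=R$ is the bound proved in [CGK, Theorem 18], where $|R|=k!(n+1)^{k+1}+1$ is written as $k!\,n^{k+1}$. For $S=R'$, the time is always within their stated bound $O(mn^{k+1}k\,k!\,|B|)$, since $n+i\le(i+1)n$. When $n\ge k^2$ it is $O(mn^{k+1}|B|)$, which removes the factor $k\cdot k!$. This is a by-product of the proof and not a claim to the fastest algorithm: universal trees give a better dependence on $n$ [MST, HJP].
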